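\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpartir,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\dt}[1]{\textbf{\emph{#1}}}
\newcommand{\rn}[1]{\textsc{#1}}
\newcommand{\rs}[1]{\mathrel{{\approx}\!{>}_{#1}}}
\newcommand{\raa}{\rs{\forall}}
\newcommand{\rae}{\rs{\exists}}
\newcommand{\lf}[1]{\langle #1]}
\newcommand{\rt}[1]{[#1\rangle}
\newcommand{\Agr}{\mathbb{A}}
\newcommand{\sk}{\mathsf{skip}}
\newcommand{\hav}{\mathsf{hav}\;}
\newcommand{\asm}{\mathsf{assume}\;}
\newcommand{\wh}[2]{\mathsf{while}\;#1\;\mathsf{do}\;#2}
\newcommand{\ite}[3]{\mathsf{if}\;#1\;\mathsf{then}\;#2\;\mathsf{else}\;#3}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
\newcommand{\err}{\mathit{err}}
\newcommand{\monus}{\mathbin{\dot{-}}}
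\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\CT}{\ensuremath{\mathrm{RHL}^{\mathrm{ct}}}}
\newcommand{\IS}{\ensuremath{\mathrm{I}\Sigma_1}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\len}{\mathsf{len}}

\title{The exact strength of relational Hoare logic\\ with linear assertions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relational verification promises proofs that use only simple assertions. Existing completeness theorems do not say how far that promise extends. Cook completeness assumes an expressive assertion language, and alignment completeness measures a logic against one method of proof. This paper fixes the assertion language to be linear arithmetic and determines exactly what can be proved. We take the alignment complete logics for $\forall\forall$ and $\forall\exists$ judgments of Nagasamudram, Banerjee and Naumann, and add the standard rules of conjunction, transitivity and symmetry. A judgment of either kind is then derivable if and only if its validity is provable in $\IS$, arithmetic with $\Sigma_1$-induction. No oracle for arithmetic and no expressiveness hypothesis is involved. It follows that every rule whose soundness is provable in $\IS$ is admissible, and that one further axiom yields every $\forall\forall$ judgment provable in set theory, still with linear assertions. Alignment alone is far weaker. No alignment automaton with a linear annotation, over any number of copies of the two runs, proves that a doubling loop commutes with a tripling loop.
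\end{abstract}

\section{Introduction}\label{sec:intro}

Many questions about programs concern two executions at once. An optimized program should compute what the original computes, and two runs on the same public data should produce the same public results. We write $c\mid c' : P\raa Q$ to say that terminating runs of $c$ and $c'$ from $P$-related stores end in $Q$-related stores. We write $c\mid c' : P\rae Q$ to say that, from $P$-related stores, each terminating run of $c$ is matched by some terminating run of $c'$ with $Q$-related results. These are the $\forall\forall$ and $\forall\exists$ judgments.

One can prove such a judgment by describing what each program computes. The attraction of relational Hoare logics (\dt{RHL}s)~\cite{Fra83,Ben04} and of product automata~\cite{SGSV19,UTK21} is that this can often be avoided. When similar steps of the two runs are \emph{aligned}, a few equalities may serve as an invariant, although neither program has a description in a decidable logic.

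Cook's relative completeness~\cite{Coo78} is blind to this benefit, since it starts from an assertion language that can describe every program. Nagasamudram and Naumann~\cite{NN21} therefore proposed \emph{alignment completeness}: a logic should reproduce any proof by an annotated product automaton, with essentially the same assertions. Nagasamudram, Banerjee and Naumann~\cite{NBN25} established it for two logics, RHL+ and ERHL+, with respect to general classes of automata. They also observed that conjunction and transitivity are natural principles that play no part in their theorems, and they asked what other criteria a relational logic should meet.

The question behind this line of work is how much can be proved with simple assertions. We answer it for the usual meaning of ``simple'', namely linear arithmetic. Let \CT{} consist of the rules of RHL+ and ERHL+, restricted to linear expressions and assertions, together with conjunction, transitivity, and the symmetry of $\forall\forall$ judgments. Derivations in \CT{} can be checked by an algorithm. Our main result is the following (Theorem~\ref{thm:main}).
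\begin{quote}
\emph{A $\forall\forall$ or $\forall\exists$ judgment is derivable in \CT{} if and only if its validity is provable in $\IS$.}
\end{quote}
For statements of this form, $\IS$ has the same strength as primitive recursive arithmetic, the customary formalization of finitistic mathematics~\cite{Tai81}. So we call the property \dt{finitistic completeness}. The given proof in $\IS$ may use nonlinear functions, induction over pairs of runs, or any combinatorial argument available in that theory. The derivation we obtain mentions none of this in its assertions. There are four obstacles on the way to this result and to its counterpart for automata.

\underline{Challenge:} Obtain function symbols without extending the assertion language. A command that computes a function can stand for that function only if two executions of it, \emph{within one run}, can be shown to agree. Section~\ref{sec:calls} derives this by aligning both executions with a third one, which is then discarded.

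\underline{Challenge:} Reason by induction when the invariant is not an assertion. The loop rule accepts only linear invariants. In Section~\ref{sec:hoare} an invariant is written as code that tests it, and a rotation of the loop reduces its preservation to a linear invariant about two flags.

\underline{Challenge:} Handle the existential side. An arithmetic proof may construct the right-hand run from the whole left-hand run, which no alignment of the two can do. Section~\ref{sec:complete} passes through a command that records the left run, computes a witness, and replays it.

\underline{Challenge:} Show that this goes beyond alignment. A lower bound has to defeat every alignment and every annotation at once. Section~\ref{sec:lower} does so for a class of proofs that includes products of any arity.

\underline{Technical contributions}:
\begin{itemize}
\item We characterize the judgments derivable in \CT{}, for both quantifier patterns (Theorem~\ref{thm:main}).
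\item We deduce that \CT{} admits every finitistically sound rule, and that it captures alignment automata with $\Sigma_1$ annotations while using only linear assertions (Corollary~\ref{cor:rules}).
\item For each consistent, effectively axiomatized extension $T$ of $\IS$, we give one valid judgment from which all $\forall\forall$ judgments provable in $T$ are derivable (Corollary~\ref{cor:con}).
\item We give a derivable judgment about two-loop programs that no linearly annotated alignment automaton proves, whatever its arity (Theorem~\ref{thm:lower}).
\end{itemize}

The theorem concerns the existence of derivations. It does not make them easy to find, since the ingenuity that would have gone into assertions goes into auxiliary commands. Our programs have linear primitive operations and no procedures. They are Turing complete, so other computable operations can be programmed.

\paragraph{Outline.}
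Section~\ref{sec:overview} sketches the ideas. Section~\ref{sec:logic} defines the logic, and Section~\ref{sec:arith} proves its soundness inside $\IS$. Sections~\ref{sec:calls} and~\ref{sec:hoare} embed primitive recursive arithmetic in the logic. Section~\ref{sec:complete} proves completeness and Section~\ref{sec:lower} the lower bound. Sections~\ref{sec:related}--\ref{sec:concl} discuss related work and open questions, and conclude.

\section{Overview}\label{sec:overview}

Our running example consists of two loops and their two orders of execution:
\[
\begin{array}{ll}
\mathit{dbl}: & i:=0;\ \wh{i<x}{(u:=u+u;\ i:=i+1)}\\
\mathit{tpl}: & i:=0;\ \wh{i<y}{(u:=u+u+u;\ i:=i+1)}
\end{array}
\]
Writing $\Agr X$ for agreement on the variables in $X$, we want to prove
\begin{equation}\label{eq:ex}
\mathit{dbl};\mathit{tpl}\ \mid\ \mathit{tpl};\mathit{dbl}\ :\ \Agr\{x,y,u\}\raa \Agr\{u\}.
\end{equation}
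The two runs follow opposite sides of a rectangle whose points are the numbers $2^i3^j u$. The natural argument fills in the rectangle, but neither run visits its interior. Theorem~\ref{thm:lower} shows that no choice of aligned points compensates for this. On the other hand, $\IS$ proves that both commands multiply $u$ by $2^x3^y$. So (\ref{eq:ex}) has a derivation with linear assertions.

\paragraph{Repeating a computation.}
Let $z:=\mathit{pow}(x)$ be a loop that computes $2^x$, and consider the claim that
\[ z:=\mathit{pow}(x);\ z':=\mathit{pow}(x) \]
establishes $z=z'$. In ordinary Hoare logic the intermediate assertion would have to define exponentiation. Instead, put a third copy of the loop on the right side of a $\forall\forall$ judgment. Aligning it with the first loop shows that its result is $z$, and aligning it with the second shows that its result is $z'$. Both alignments need only agreements. Conjunction gives $z=z'$, and transitivity removes the third copy because it terminates. This pattern is due to D'Osualdo, Farzan and Dreyer~\cite{DFD22}. We use it to make every primitive recursive function behave like a function symbol.

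\paragraph{Invariants as code.}
A formula $\varphi$ built from such functions can be evaluated by a terminating command, called a check, that sets a flag to $0$ when $\varphi$ is true. The triple $\{\varphi\}\,c\,\{\psi\}$ then becomes a claim about running a check for $\varphi$, then $c$, then a check for $\psi$: if the first flag is $0$, so is the second. That claim is linear.

Transitivity lets us insert checks anywhere in a program. For a loop we insert two checks of the invariant at the start of the body. They are adjacent, so their flags agree. Rotating the loop moves one of them to the end of the body, where the premise of Hoare's loop rule applies to it. A linear invariant then carries the value of the flag from one iteration to the next.

Applied to a loop that merely counts, this rule is mathematical induction. So every theorem of primitive recursive arithmetic becomes available, and Parsons' theorem takes us from there to $\IS$.

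\section{The programming language and its relational logic}\label{sec:logic}

\paragraph{Commands and assertions.}
Variables range over $\mathbb{N}$. \dt{Linear terms} $e$ are built from variables and numerals by addition, truncated subtraction $\monus$, and remainder modulo a positive numeral. \dt{Linear formulas} $b$ are Boolean combinations of equations and inequalities between linear terms. Their validity is decidable and they admit elimination of quantifiers~\cite{Pre29}, so we use quantifiers in them as abbreviations. Commands are
\[
c ::= \sk \mid x:=e \mid \hav x \mid c;c \mid \ite{b}{c}{c} \mid \wh{b}{c},
\]
where $\hav x$ assigns an arbitrary value. This is the control deterministic part of the language of~\cite{NBN25}, over the naturals. We write $\asm b$ for $\wh{\neg b}{\sk}$. A command is \dt{straight} if all its loops have this form.

A \dt{relation} is a linear formula about two stores. We write $\lf{e}$ and $\rt{e}$ for a term or formula read in the left and in the right store. We write $P;Q$ for the composition of relations, which is again linear, and $P^\circ$ for the converse.

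\begin{figure}[t]
\begin{footnotesize}
\begin{mathpar}
\inferrule[Skip]{}{\sk\mid\sk : P\rs\kappa P}

\inferrule[AsgnL]{}{x:=e\mid\sk : P[\lf e/\lf x]\rs\kappa P}

\inferrule[AsgnR]{}{\sk\mid x:=e : P[\rt e/\rt x]\rs\kappa P}

\inferrule[HavL]{}{\hav x\mid\sk : (\forall\lf x.\,P)\rs\kappa P}

\inferrule[HavR]{}{\sk\mid\hav x : (\kappa\rt x.\,P)\rs\kappa P}

\inferrule[False]{}{c\mid c' : \false\rs\kappa P}

\inferrule[Seq]{c\mid c':P\rs\kappa Q \\ d\mid d':Q\rs\kappa R}{c;d\mid c';d' : P\rs\kappa R}

\inferrule[If]{c_j\mid c'_l : P\land\lf{b_j}\land\rt{b'_l}\rs\kappa Q \quad (j,l\in\{1,2\};\ b_2=\neg b_1,\ b_2'=\neg b_1')}
{\ite{b_1}{c_1}{c_2}\mid\ite{b'_1}{c'_1}{c'_2} : P\rs\kappa Q}

\inferrule[Do]{
c\mid\sk : I\land\lf b\land L\rs\kappa I \\
\sk\mid c' : I\land\rt{b'}\land R\land V=v\rs\kappa I\land V<v \\
c\mid c' : I\land\lf b\land\rt{b'}\land\neg L\land\neg R\rs\kappa I \\
I\to(\lf b\leftrightarrow\rt{b'})\lor(L\land\lf b)\lor(R\land\rt{b'})}
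{\wh{b}{c}\mid\wh{b'}{c'} : I\rs\kappa I\land\neg\lf b\land\neg\rt{b'}}

\inferrule[Conseq]{P'\to P \\ c\mid c':P\rs\kappa Q \\ Q\to Q'}{c\mid c':P'\rs\kappa Q'}

\inferrule[Disj]{c\mid c':P\rs\kappa Q \\ c\mid c':P'\rs\kappa Q}{c\mid c':P\lor P'\rs\kappa Q}

\inferrule[Rewrite]{c\mid c':P\rs\kappa Q \\ c\simeq d \\ c'\simeq d'}{d\mid d':P\rs\kappa Q}

\inferrule[Ghost]{c\mid c':P\rs\kappa Q}{\mathsf{erase}(x,c)\mid\mathsf{erase}(x',c'):P\rs\kappa Q}
\end{mathpar}
\hrule
\begin{mathpar}
\inferrule[Conj]{c\mid c':P\raa Q \\ c\mid c':P\rs\kappa R}{c\mid c':P\rs\kappa Q\land R}

\inferrule[Trans]{c\mid d:P\rae Q \\ d\mid c':P'\rs\kappa Q'}{c\mid c':(P;P')\rs\kappa(Q;Q')}

\inferrule[Sym]{c\mid c':P\raa Q}{c'\mid c:P^\circ\raa Q^\circ}
\end{mathpar}
\end{footnotesize}
\caption{The rules of \CT{}, for $\kappa\in\{\forall,\exists\}$. Those above the line come from~\cite{NBN25}. In \rn{Do}, $V$ is a linear term and $v$ a fresh variable, and the conjuncts with $V$ are omitted when $\kappa=\forall$. In \rn{Ghost}, $x$ occurs in $c$ only in assignments and havocs to $x$, which $\mathsf{erase}$ replaces by $\sk$. The same holds for $x'$ and $c'$, and $P,Q$ mention neither $\lf x$ nor $\rt{x'}$.}
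\label{fig:rules}
\end{figure}

\paragraph{Proof rules.}
Figure~\ref{fig:rules} lists the rules. As in~\cite{NBN25}, $c\simeq d$ means that $c=d$ is provable in Kleene algebra with tests (\dt{KAT})~\cite{Koz97} from two kinds of hypotheses. The first is $b=0$, for unsatisfiable $b$. The second is $b\cdot a\cdot\neg b'=0$, for an assignment or havoc $a$ that always leads from $b$ to $b'$. In particular, a test commutes with every command that assigns none of its variables. A derivation includes the KAT proofs that it uses.

We use without comment the derived rules of~\cite[Sections 3 and 8]{NBN25}. These are the lockstep rules for conditionals and loops, and the rules of Hoare logic applied to one side while the other is $\sk$. On the right side of a $\forall\exists$ judgment, a loop requires a variant. By induction on derivations, variables can be renamed on either side.

We abbreviate $c\mid\sk:\lf P\raa\lf Q$ to $c:P\leadsto Q$. From now on, displaying a judgment in a proof asserts that it is derivable. A command $d$ is \dt{total} if $\sk\mid d:\true\rae\true$ is derivable.

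\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] (Framing) If $c$ assigns no left variable of $R$ and $c'$ no right variable of $R$, then $c\mid c':R\raa R$ and $c\mid\sk:R\rae R$. Hence $R$ may be conjoined to both sides of the spec in any derivable judgment about $c$ and $c'$.
\item[(b)] Every valid judgment between straight commands is derivable.
\item[(c)] If $c:P\leadsto Q$, then $c\mid d:\lf P\raa\lf Q$ and $d\mid c:\rt P\raa\rt Q$ for every $d$.
\item[(d)] (Projection) If $d$ is total and $c\mid d:P\raa Q$, then $c\mid d:P\rae Q$. Moreover $c:P^-\leadsto Q^-$, where $(-)^-$ quantifies all right variables existentially.
\item[(e)] (Cut) If $c\mid d:\Agr X\rae\Agr X$ and $d:P\leadsto Q$, where $P$ and $Q$ mention only variables in $X$, then $c:P\leadsto Q$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Use the one-sided rules with $R$ as every intermediate assertion, and then \rn{Conj}.

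(b) Straight commands have linear weakest preconditions, both universal and existential. The one-sided rules derive these by induction on the command. Treat the left command first and the right command second, and finish by \rn{Conseq}.

(c) This follows from (a), \rn{Seq} and \rn{Sym}.

(d) From (a) and totality we get $c\mid d:P\rae\true$, and \rn{Conj} gives the first claim. For the second, apply \rn{Trans} with $d\mid\sk:\true\raa\true$.

(e) This is an instance of \rn{Trans}.
\end{proof}

We will often use (a) and \rn{Conj} silently, to carry a fact past commands that do not assign its variables and to conjoin postconditions.

\section{Arithmetic, and soundness of the logic in $\IS$}\label{sec:arith}

The theory $\IS$ is Peano arithmetic with induction restricted to $\Sigma_1$ formulas. We rely on these standard facts~\cite{HP93}. It defines the primitive recursive functions and a coding of finite sequences. It proves $\Sigma_1$-collection. It proves every true sentence of Presburger arithmetic, and so every valid linear formula.

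\paragraph{Primitive recursive arithmetic.}
The language of \dt{PRA} has the linear symbols and, for all terms $s(\bar x)$ and $t(\bar x,y,r)$ over symbols introduced earlier, a symbol $f$ with the defining equations
\begin{equation}\label{eq:rec}
f(\bar x,0)=s(\bar x),\qquad f(\bar x,y+1)=t(\bar x,y,f(\bar x,y)).
\end{equation}
\dt{Formulas} are quantifier free. A formula is \dt{elementary} if it is true under every interpretation of the nonlinear symbols as functions on $\mathbb{N}$, with the linear symbols standard. The axioms are the elementary formulas and the defining equations. The rules are modus ponens, substitution of a term for a variable, and induction: from $\varphi[0/x]$ and $\varphi\to\varphi[x+1/x]$ infer $\varphi$. Up to the choice of basic symbols this is the usual system.

\begin{thm}[Parsons~\cite{Par72}]\label{thm:parsons}
Let $\varphi$ be a formula of PRA. If $\IS$ proves $\forall\bar x\,\exists y\,\varphi$, then PRA proves $\varphi[t/y]$ for some term $t(\bar x)$. In particular, PRA proves every quantifier-free theorem of $\IS$.
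\end{thm}

\paragraph{Validity as a sentence of arithmetic.}
Fix a finite list containing the variables under discussion. For a KAT expression $c$, and so for a command, define the formula $\sem c(\bar a,\bar x)$ by recursion on $c$. It says that $c$ can lead from the values $\bar a$ to the values $\bar x$. For $c^*$ it asserts the existence of a coded sequence whose consecutive entries are related by $\sem c$. By collection, $\sem c$ is equivalent in $\IS$ to a $\Sigma_1$ formula. For a judgment $J$ with commands $c,c'$ and relations $P,Q$, let $\Val(J)$ be the universal closure of
\[
\begin{array}{ll}
P(\bar a,\bar b)\land\sem c(\bar a,\bar x)\land\sem{c'}(\bar b,\bar y)\to Q(\bar x,\bar y) & \text{if $J$ is $\forall\forall$},\\[.3ex]
P(\bar a,\bar b)\land\sem c(\bar a,\bar x)\to\exists\bar y\,\bigl(\sem{c'}(\bar b,\bar y)\land Q(\bar x,\bar y)\bigr) & \text{if $J$ is $\forall\exists$}.
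\end{array}
\]
Adding unused variables to the list gives a provably equivalent sentence.

\begin{lem}\label{lem:provsem}
If $c\simeq d$, then $\IS$ proves $\sem c\leftrightarrow\sem d$. If $x$ is a ghost variable of $c$, then $\IS$ proves that $c$ and $\mathsf{erase}(x,c)$ have the same outcomes from any store, apart from the value of $x$.
\end{lem}
\begin{proof}
The first claim is proved by induction on the KAT proof. The hypotheses are valid linear formulas, and the equational axioms need only logic and operations on sequences. For the two star rules, the premise is already provable, and the conclusion follows by $\Sigma_1$-induction along the coded sequence. The second claim is proved by induction on $c$. For a loop, the corresponding run is built by $\Sigma_1$-induction on the number of iterations.
\end{proof}

\begin{thm}\label{thm:sound}
If $J$ is derivable in \CT{}, then $\IS$ proves $\Val(J)$.
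\end{thm}
\begin{proof}
Use induction on the derivation. Rules \rn{Rewrite} and \rn{Ghost} are covered by Lemma~\ref{lem:provsem}. The other rules except \rn{Do} need only logic and valid linear formulas. For \rn{Do} we argue in $\IS$.

Let $\kappa=\forall$. Take terminating runs of the two loops, with stores $s_0,\dots,s_m$ and $s'_0,\dots,s'_{m'}$ at the loop heads, and assume $I(s_0,s_0')$. By induction on $k$ there are $j\le m$ and $l\le m'$ with $I(s_j,s'_l)$ such that $j+l\ge k$ or $(j,l)=(m,m')$. Indeed, if $(j,l)\ne(m,m')$, the side condition makes one of the three premises applicable, and that premise advances $j$ or $l$ or both. Taking $k=m+m'$ gives the postcondition.

Let $\kappa=\exists$. Call a pair of stores \emph{ready} if it satisfies $I\land\neg(R\land\rt{b'})$. From any pair satisfying $I$, some number of right iterations leads to a ready pair. To see this, let $v$ be the initial value of $V$. By $\Sigma_1$-induction on $j$, some sequence of right iterations preserves $I$ and ends in a pair that is ready or has $V+j\le v$. Now take $j=v+1$.

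Given a left run $s_0,\dots,s_m$, we show by $\Sigma_1$-induction on $k\le m$ that some partial right run ends in a store $s'$ with $(s_k,s')$ ready. For $k<m$, the side condition makes the left-only premise or the joint premise applicable to a ready pair, after which we pass to a ready pair again. For $k=m$ the left guard is false, so the side condition makes the right guard false too.
\end{proof}

\section{Auxiliary commands as function symbols}\label{sec:calls}

\subsection{Calls and evaluations}

Reserve for each nonlinear symbol $f$ a finite set of \dt{private} variables, leaving infinitely many \dt{ordinary} ones. A \dt{call} is written $z:=f(\bar e)$, where the $\bar e$ are linear terms in which $z$ does not occur. An \dt{evaluation} $E$ is a sequence
\[ z_1:=t_1;\ \dots;\ z_m:=t_m \]
of linear assignments and calls, in which the \dt{targets} $z_j$ are distinct and $z_j$ does not occur in $t_1,\dots,t_j$. Let $\Def(E)$ be the conjunction of the equations $z_j=t_j$. Naming the subterms of a term $t$ gives an evaluation, with targets of our choice, whose last target $z$ makes $\Def(E)\to z=t$ elementary. We say that it \dt{computes $t$ into $z$}.

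Calls are abbreviations, defined by recursion on the symbol as in the loop programs of Meyer and Ritchie~\cite{MR67}. For $f$ as in (\ref{eq:rec}), the call $z:=f(\bar e,e)$ stands for
\[
\begin{array}{l}
\bar x_f:=\bar e;\ y_f:=e;\ S_f;\ r_f:=s_f;\ i_f:=0;\\
\wh{i_f<y_f}{(T_f;\ r_f:=t_f;\ i_f:=i_f+1)};\ z:=r_f .
\end{array}
\]
Here $S_f$ computes $s(\bar x_f)$ into $s_f$, and $T_f$ computes $t(\bar x_f,i_f,r_f)$ into $t_f$. All these variables, and all targets of $S_f$ and $T_f$, are private to $f$. The target and arguments of a call to $f$ use variables that are ordinary or private to later symbols. A call to $f$ assigns only its target and variables private to $f$ or to earlier symbols.

\begin{lem}\label{lem:call}
Calls are total, and $z:=f(\bar e)\mid z':=f(\bar e\,') : \lf{\bar e}=\rt{\bar e\,'}\raa\lf z=\rt{z'}$.
\end{lem}
\begin{proof}
Use induction on $f$. By the induction hypothesis and framing, evaluations over earlier symbols are total. For the same reason, two copies of such an evaluation that start in agreement on corresponding inputs end in agreement on corresponding targets. The judgment now follows in lockstep with the invariant $\Agr\{\bar x_f,y_f,i_f,r_f\}$. Totality follows with the variant $y_f\monus i_f$.
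\end{proof}

An \dt{extended command} is a command over ordinary variables in which calls may occur. When we speak of its variables we mean the ordinary ones. Private variables will appear in assertions only in the proof of Lemma~\ref{lem:defeq}.

\begin{lem}[insertion]\label{lem:insert}
Let $X$ contain the variables of the extended command $c$. Let $d$ result from $c$ by inserting, at any places, commands $g$ with $\sk\mid g:\Agr X\rae\Agr X$. Then $c\mid d:\Agr X\rae\Agr X$. This applies in particular to total commands $g$ that assign no variable in $X$.
\end{lem}
\begin{proof}
Align $c$ and $d$ in lockstep, with $\Agr X$ at every point. Assignments and havocs are handled by Lemma~\ref{lem:basic}(b). Calls are handled by Lemma~\ref{lem:call} and Lemma~\ref{lem:basic}(a,d). The last claim follows by framing.
\end{proof}

Together with Cut, this lets us \dt{remove} such commands $g$ from a derivable triple $d:P\leadsto Q$, provided the variables of $P$ and $Q$ are in $X$.

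For an evaluation $E$, let $\Gamma(E)$ be the conjunction of the following linear formulas. It contains $z=e$ for each linear assignment $z:=e$ in $E$. It contains $\bar e=\bar e\,'\to z=z'$ for each two calls $z:=f(\bar e)$ and $z':=f(\bar e\,')$ in $E$ with the same symbol. This is Ackermann's reduction~\cite{Ack54}, and it has the usual property:
\begin{equation}\label{eq:ack}
\text{a store that satisfies $\Gamma(E)$ satisfies $\Def(E)$ under some interpretation of the nonlinear symbols.}
\end{equation}

\begin{lem}[congruence]\label{lem:cong}
Let $E;E'$ be an evaluation, and let the extended command $d$ assign no variable that occurs in $E$. Then $E;d;E':\true\leadsto\Gamma(E;E')$.
\end{lem}
\begin{proof}
We treat each conjunct separately. No variable of an assignment or call in $E;E'$ is assigned later in $E;d;E'$. This settles the linear assignments. For two calls it remains to derive
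\[ p:\true\leadsto(\bar e=\bar e\,'\to z=z'),\qquad\text{where } p \text{ is } z:=f(\bar e);\ c;\ z':=f(\bar e\,') \]
and $c$ is the code between them. Let $q$ be the call $w:=f(\bar v)$ with fresh $w,\bar v$, and let $P$ be $\lf{\bar e}=\rt{\bar v}$. We derive $\forall\forall$ judgments about $p\mid q$, with precondition $P$, for three postconditions.
\begin{itemize}
\item For $P$ itself, use framing.
\item For $\lf z=\rt w$, align $q$ with the first call by Lemma~\ref{lem:call}, and frame the result past the rest of $p$.
\item For $\lf{\bar e\,'}=\rt{\bar v}\to\lf{z'}=\rt w$, align $q$ with the last call and use \rn{Disj}. If the arguments agree, Lemma~\ref{lem:call} applies. If they disagree, the disagreement is preserved by framing.
\end{itemize}
The conjunction of the three implies $\lf{\bar e=\bar e\,'\to z=z'}$. Since $q$ is total and $P^-$ is valid, projection gives the claim.
\end{proof}

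\subsection{Realized formulas}

\begin{defi}\label{def:real}
A formula $\varphi$ of PRA is \dt{realized} if there are an evaluation $E$, with no target in $\varphi$, and a linear formula $\chi$ such that $E:\true\leadsto\chi$ is derivable and $\Def(E)\land\chi\to\varphi$ is elementary.
\end{defi}

By renaming, the targets of $E$ can always be taken fresh.

\begin{lem}\label{lem:closure}
The realized formulas include the elementary formulas and are closed under modus ponens and substitution.
\end{lem}
\begin{proof}
For an elementary formula take $E$ empty. For modus ponens, concatenate the two evaluations, with fresh targets, and conjoin their postconditions. For substitution, rename $x$ to a fresh $y$, so that some pair $(E,\chi)$ realizes $\varphi[y/x]$. Let $E_t$ compute $t$ into $y$ using fresh targets. Then $(E_t;E,\ \chi)$ realizes $\varphi[t/x]$.
\end{proof}

\begin{lem}[transfer]\label{lem:transfer}
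Let $E$, $d$, $E'$ be as in Lemma~\ref{lem:cong}. Suppose $d:P\leadsto Q$, where $P$ mentions no target of $E$ and $Q$ no target of $E'$. If $R$ is linear and $\Def(E;E')\land Q\to R$ is realized, then $E;d;E':P\leadsto R$.
\end{lem}
\begin{proof}
Let $(F,\chi)$ realize that formula, with fresh targets. By Lemma~\ref{lem:cong} and framing,
\[ E;d;E';F\ :\ P\leadsto\Gamma(E;E';F)\land Q\land\chi . \]
Take a store satisfying this postcondition, and an interpretation given by (\ref{eq:ack}). Then $\Def(F)\land\chi$ holds, so $\Def(E;E')\land Q\to R$ holds, and so does $R$. Since $R$ is linear, its truth does not depend on the interpretation. Apply \rn{Conseq} and remove $F$.
\end{proof}

When we invoke transfer without naming $d$, we mean $d=\sk$.

\begin{lem}\label{lem:defeq}
The defining equations (\ref{eq:rec}) are realized.
\end{lem}
\begin{proof}
Consider the second equation. Let $A$ be $z:=f(\bar x,y+1)$. Let $C$ be $r:=f(\bar x,y);\,T$, where $T$ is a copy of $T_f$ over ordinary variables that computes $t(\bar x,y,r)$ into $z'$. We first derive
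\begin{equation}\label{eq:unfold}
A\mid C:\Agr\{\bar x,y\}\raa\lf z=\rt{z'} .
\end{equation}
Let $W$ be the loop in the expansion of $A$, and $p$ its body. Since $i_f+1<y_f$ implies $i_f<y_f$, KAT gives
\[ W\ \simeq\ (\wh{i_f+1<y_f}{p});\ (\ite{i_f<y_f}{p}{\sk});\ W . \]
Align the first of these loops in lockstep with the loop of the call in $C$, using the invariant
\[ \Agr\{\bar x_f,i_f,r_f\}\ \land\ \lf{y_f}=\rt{y_f}+1\ \land\ \rt{i_f\le y_f\land y_f=y\land\bar x_f=\bar x} . \]
After these loops and the right assignment $r:=r_f$, the left values of $\bar x_f,i_f,r_f$ equal the right values of $\bar x,y,r$. Also $\lf{y_f=i_f+1}$ holds, so the conditional executes $p$. Aligning its $T_f$ with $T$ gives $\lf{r_f}=\rt{z'}$ and $\lf{i_f=y_f}$ at the end of $p$. The remaining loop is not entered, and (\ref{eq:unfold}) follows.

Now consider $A;C\mid C$ with precondition $\Agr\{\bar x,y\}$. Aligning the right side with $A$ gives $\lf z=\rt{z'}$, by (\ref{eq:unfold}). Aligning it with the left copy of $C$ gives $\lf{z'}=\rt{z'}$, by Lemma~\ref{lem:call}. Conjunction and projection yield $A;C:\true\leadsto z=z'$. Since $A;C$ is an evaluation, this realizes the equation.

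For the first equation let $A$ be $z:=f(\bar x,0)$, and let $C$ be a copy of $S_f$ that computes $s(\bar x)$ into $z'$. The analogue of (\ref{eq:unfold}) follows by aligning $S_f$ with $C$, because the loop of $A$ is not entered. The rest is the same.
\end{proof}

\section{Hoare logic with invariants written as code}\label{sec:hoare}

A \dt{check} for a formula $\varphi$ is an evaluation $K$ with a distinguished target $u$, its \dt{flag}, such that $\Def(K)\to(u=0\leftrightarrow\varphi)$ is elementary. We require that no target occurs in $\varphi$, and that every other variable of $K$ does. Every formula has a check, because $+$ and $\monus$ express equality, order and the Boolean connectives as tests for zero. Whenever we choose checks, their targets are fresh and pairwise distinct.

\begin{defi}\label{def:triple}
For an extended command $c$ and formulas $\varphi,\psi$, we say that $\{\varphi\}\,c\,\{\psi\}$ \dt{holds} if
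\begin{equation}\label{eq:triple}
K;c;K':\true\leadsto(u=0\to u'=0)
\end{equation}
is derivable for all checks $K$ of $\varphi$ and $K'$ of $\psi$, with flags $u$ and $u'$.
\end{defi}

The idea of expressing a triple by code that tests its assertions is familiar from KAT~\cite{Koz00}. Here the tests are themselves programs with loops.

\begin{lem}\label{lem:hoare}
\begin{enumerate}
\item[(a)] Suppose (\ref{eq:triple}) is derivable for some checks of $\varphi$ and $\psi$, and that $\varphi_1\to\varphi$ and $\psi\to\psi_1$ are realized. Then $\{\varphi_1\}\,c\,\{\psi_1\}$ holds.
\item[(b)] If $\{\varphi\}\,c\,\{\chi\}$ and $\{\chi\}\,d\,\{\psi\}$ hold, so does $\{\varphi\}\,c;d\,\{\psi\}$.
\item[(c)] If $E$ is an evaluation with no target in $\varphi$, then $\{\varphi\}\,E\,\{\varphi\land\Def(E)\}$ holds.
\item[(d)] Let $B$ be straight and without calls. Let $\bar x$ list its variables, and let the linear formula $\tau(\bar x,\bar z)$, with $\bar z$ fresh, define its input-output relation. If $\varphi\land\tau\to\psi[\bar z/\bar x]$ is realized, then $\{\varphi\}\,B\,\{\psi\}$ holds.
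\item[(e)] If $P$ is linear, $\{P\}\,c\,\{\psi\}$ holds, and $K'$ is a check for $\psi$, then $c;K':P\leadsto u'=0$. If $\psi$ is linear as well, then $c:P\leadsto\psi$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $K_1,K_1'$ be any checks for $\varphi_1,\psi_1$, with flags $u_1,u_1'$, and rename the targets of $K,K'$ apart from them. Transfer gives $K_1;K:\true\leadsto(u_1=0\to u=0)$ and $K';K_1':\true\leadsto(u'=0\to u_1'=0)$. So $K_1;K;c;K';K_1'$ establishes these two implications and the one in (\ref{eq:triple}), and hence $u_1=0\to u_1'=0$. Remove $K$ and $K'$. In particular, it suffices to verify Definition~\ref{def:triple} for one choice of checks.

(b) Put a check for $\chi$ between $c$ and $d$, conjoin the two implications between flags, and remove that check.

(c) The command $K;E;K'$ is an evaluation, so transfer applies.

(d) Take fresh $\bar x_0$, and a check $K_0$ for $\varphi[\bar x_0/\bar x]$ with flag $u_0$. By transfer,
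\[ K;\ \bar x_0:=\bar x;\ K_0\ :\ \true\leadsto(u=0\to u_0=0). \]
Lemma~\ref{lem:basic}(b) gives $B:\bar x_0=\bar x\leadsto\tau(\bar x_0,\bar x)$. The formula $\varphi[\bar x_0/\bar x]\land\tau(\bar x_0,\bar x)\to\psi$ is realized by Lemma~\ref{lem:closure}, and $B$ assigns no variable of $K_0$. So transfer with $d=B$ gives
\[ K_0;B;K'\ :\ \bar x_0=\bar x\leadsto(u_0=0\to u'=0). \]
Hence $K;\bar x_0:=\bar x;K_0;B;K'$ establishes $u=0\to u'=0$. Remove $\bar x_0:=\bar x;K_0$.

(e) Transfer gives $K:P\leadsto u=0$ for a check $K$ of $P$. So $K;c;K':P\leadsto u'=0$, and we remove $K$. If $\psi$ is linear, transfer also gives $K':\true\leadsto(u'=0\to\psi)$. So $c;K':P\leadsto\psi$, and we remove $K'$.
\end{proof}

The next lemma is the step at which a linear invariant does the work of an arbitrary primitive recursive one.

\begin{lem}[loops]\label{lem:while}
If $\{\varphi\land b\}\,c\,\{\varphi\}$ holds, so does $\{\varphi\}\ \wh{b}{c}\ \{\varphi\land\neg b\}$.
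\end{lem}
\begin{proof}
Choose checks $K_0$ and $K_1$ for $\varphi$, $K_2$ for $\varphi\land b$, and $K_3$ for $\varphi\land\neg b$, with flags $u_0,\dots,u_3$. Let $\theta$ be the linear formula $b\land u_1=0\to u_2=0$, and let $h$ be $K_2;\,\asm\theta;\,c$. Define
\[
\begin{array}{lcl}
d &=& K_0;\ (\wh{b}{(K_1;h)});\ K_1;\ K_3,\\
d' &=& K_0;\ K_1;\ (\wh{b}{(h;K_1)});\ K_3 .
\end{array}
\]
The check $K_1$ assigns no variable of $b$, so it commutes with $b$ and $\neg b$. The sliding law of KAT gives
\[ (b\,K_1\,h)^*\,\neg b\,K_1=(K_1\,b\,h)^*\,K_1\,\neg b=K_1\,(b\,h\,K_1)^*\,\neg b . \]
Thus $d\simeq d'$, and a triple derivable for one of them is derivable for the other.

First consider $d'$, with the invariant $I=(u_0=0\to u_1=0)$. Transfer shows that $K_0;K_1$ establishes $I$. The hypothesis gives $K_2;c;K_1:\true\leadsto(u_2=0\to u_1=0)$. By Cut the same triple holds for $h;K_1$, which differs only by an $\mathsf{assume}$. From $I\land b$, the command $K_2;\asm\theta$ establishes $u_0=0\to u_2=0$, and $c;K_1$ preserves this by framing. So $h;K_1:I\land b\leadsto I$. Therefore $d':\true\leadsto I$.

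Next consider $d$. Its loop ends with $\neg b$, and transfer gives $K_1;K_3:\neg b\leadsto(u_1=0\to u_3=0)$. Conjoining the two results, we have
\[ d:\true\leadsto(u_0=0\to u_3=0). \]

Finally, $d$ arises from $K_0;(\wh{b}{c});K_3$ by inserting $K_1$ after the loop and $K_1;K_2;\asm\theta$ in its body. Let $X$ be the set of variables of the command without these insertions. The command $K_1;K_2$ is total, assigns nothing in $X$, and establishes $\theta$ by transfer. By Lemma~\ref{lem:basic}(a,c) and \rn{Conj} we get $\sk\mid K_1;K_2:\Agr X\rae\Agr X\land\rt\theta$. Hence $\sk\mid K_1;K_2;\asm\theta:\Agr X\rae\Agr X$. So both insertions can be removed.
\end{proof}

\begin{thm}\label{thm:pra}
Every theorem of PRA is realized.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:closure} and~\ref{lem:defeq}, only induction remains. Suppose $\varphi[0/x]$ and $\varphi\to\varphi[x+1/x]$ are realized. Take a fresh $i$, and let $g$ be $i:=0;\ \wh{i<x}{i:=i+1}$. Lemmas~\ref{lem:hoare} and~\ref{lem:while}, with the invariant $\varphi[i/x]\land i\le x$, show that $\{\true\}\,g\,\{\varphi\}$ holds. The implications needed are elementary consequences of instances of the two premises. So $g;K:\true\leadsto u=0$ for a check $K$ of $\varphi$. The command $g$ is total and assigns only $i$, so it can be removed. Then $(K,\ u=0)$ realizes $\varphi$.
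\end{proof}

By Theorem~\ref{thm:parsons}, every quantifier-free theorem of $\IS$ may now be used as a side condition in Lemmas~\ref{lem:transfer} and~\ref{lem:hoare}.

\section{\CT{} is finitistically complete}\label{sec:complete}

\subsection{The completeness theorem}

\begin{thm}\label{thm:main}
A $\forall\forall$ or $\forall\exists$ judgment $J$ is derivable in \CT{} if and only if $\IS$ proves $\Val(J)$.
\end{thm}

\begin{proof}
One direction is Theorem~\ref{thm:sound}. For the other, let $J$ be $c\mid c':P\rs\kappa Q$ and suppose $\IS$ proves $\Val(J)$.

\paragraph{Reduction to single loops.}
We use the automaton normal form theorem of~\cite[Section 5.2]{NBN25}. For our language it says the following. Given $c$ and a fresh variable $pc$, there are a numeral $n$, a guard $G$ and a loop-free command $B$ such that
\[ pc:=n;\ \wh{G}{B}\ \simeq\ \hat c, \]
where $\hat c$ is $c$ with assignments of numerals to $pc$ inserted, and $\mathsf{erase}(pc,\hat c)\simeq c$.

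Apply this on both sides. By \rn{Seq}, \rn{Rewrite} and \rn{Ghost}, it suffices to derive the judgment about the two loops whose precondition is $P$ together with the initial values of $pc$. By Lemma~\ref{lem:provsem}, $\IS$ proves that this judgment is valid. So we may assume
\[ c=\wh{G}{B},\qquad c'=\wh{G'}{B'} \]
with $B$ and $B'$ loop-free. By renaming, we may assume that the left variables $\bar x$ and the right variables $\bar y$ of $J$ are disjoint. Let the linear formulas $\tau$ and $\tau'$ define the relations of $B$ and $B'$ on $\bar x$ and $\bar y$.

\paragraph{Recording a run.}
Fix a primitive recursive coding of nonempty sequences of tuples. We write $w[j]$ for an entry, $\len(w)$ for the last index, $\mathsf{one}(\bar x)$ for a sequence with one entry, and $\mathsf{snoc}(w,\bar x)$ for extension by one entry. Let $\Path(w)$ be a quantifier-free formula expressing that $G(w[j])\land\tau(w[j],w[j+1])$ for all $j<\len(w)$. Put
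\[ \Run(w,\bar a,\bar x)\ =\ \Path(w)\land w[0]=\bar a\land w[\len(w)]=\bar x . \]
Then $\IS$ proves that $\sem c(\bar a,\bar x)$ is equivalent to $\exists w\,\Run(w,\bar a,\bar x)\land\neg G(\bar x)$. With fresh $w,w_0,\bar a$, define
\[ c^+\ =\ w:=\mathsf{one}(\bar x);\ \wh{G}{(w_0:=w;\ B;\ w:=\mathsf{snoc}(w_0,\bar x))} . \]
By insertion, $c\mid c^+:\Agr\bar x\rae\Agr\bar x$. Moreover
\begin{equation}\label{eq:log}
\{\bar x=\bar a\}\ c^+\ \{\Run(w,\bar a,\bar x)\land\neg G\}
\end{equation}
holds by Lemmas~\ref{lem:hoare} and~\ref{lem:while}. The invariant is $\Run(w,\bar a,\bar x)$, and the assertion after $B$ is $\Run(\mathsf{snoc}(w_0,\bar x),\bar a,\bar x)$. Any formula about variables not assigned by $c^+$ can be conjoined throughout. Primed notation denotes the same constructions for $c'$, with $\bar b$ in place of $\bar a$ and with new fresh variables.

\paragraph{The $\forall\forall$ case.}
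Let $K$ be a check for $\Run(w,\bar a,\bar x)\land\neg G$, with flag $u$. From (\ref{eq:log}), Lemma~\ref{lem:hoare}(e) and Lemma~\ref{lem:basic}(c) we get
\begin{equation}\label{eq:left}
c\mid c^+;K\ :\ \Agr\bar x\land\rt{\bar x=\bar a}\ \rae\ \Agr\bar x\land\rt{u=0},
\end{equation}
and likewise for $c'$ with a check $K'$ and flag $u'$. Our assumption says that $\IS$ proves
\begin{equation}\label{eq:aa}
\Run(w,\bar a,\bar x)\land\neg G(\bar x)\land\Run'(w',\bar b,\bar y)\land\neg G'(\bar y)\land P(\bar a,\bar b)\ \to\ Q(\bar x,\bar y).
\end{equation}
So this formula is realized. Transfer gives $K;K':\true\leadsto\theta$, where $\theta$ is the linear formula
\[ u=0\land u'=0\land P(\bar a,\bar b)\to Q(\bar x,\bar y) . \]
Let $Y$ consist of $\bar a,\bar x,w$ and the targets of $K$, and define $Y'$ similarly. These sets are disjoint. By insertion, and by Lemma~\ref{lem:call} with \rn{Conj},
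\[ K\mid K;K':\Agr Y\rae\Agr Y\qquad\text{and}\qquad K;K'\mid K':\Agr Y'\raa\Agr Y'\land\lf\theta . \]
The composite $\Agr Y;\Agr Y'$ is $\true$. So \rn{Trans} gives $K\mid K':\true\raa\theta$, where $\theta$ now reads $Y$ in the left store and $Y'$ in the right. The relation $P(\bar a,\bar b)$ is preserved by framing, and hence
\[ c^+;K\mid c'^+;K'\ :\ P(\bar a,\bar b)\ \raa\ (u=0\land u'=0\to Q(\bar x,\bar y)). \]
By \rn{Trans} with (\ref{eq:left}), the left command becomes $c$, the precondition becomes $P(\bar x,\bar b)$, and the hypothesis $u=0$ disappears. Doing the same on the right, between two uses of \rn{Sym}, yields $J$.

\paragraph{The $\forall\exists$ case.}
Let $\Theta(v)$ be $\Path'(v)\land\neg G'(v[\len(v)])\land Q(\bar x,v[\len(v)])$. By our assumption and Theorem~\ref{thm:parsons}, there is a term $F(w,\bar a,\bar x,\bar y)$ such that PRA proves
\begin{equation}\label{eq:wit}
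\Run(w,\bar a,\bar x)\land\neg G(\bar x)\land P(\bar a,\bar y)\ \to\ \Theta(F)\land F[0]=\bar y .
\end{equation}
Let $E$ be an evaluation with fresh targets that computes $F$ into $v$ and $\len(v)$ into $n$. With fresh $i,\err,\bar z$, define
\[
\begin{array}{lcl}
p &=& c^+;\ E;\ i:=0;\ \err:=0,\\
T &=& \bar z:=v[i+1];\ \ite{i<n\land\tau'(\bar y,\bar z)}{(\bar y:=\bar z;\ i:=i+1)}{\err:=1},\\
d &=& p;\ \wh{G'\land\err=0}{T}.
\end{array}
\]
Here $\bar z:=v[i+1]$ is one call for each component. The command $d$ records a run of $c$ and then replays the proposed run of $c'$, testing each step.

The part of $d$ after $c^+$ assigns no variable in $\bar x$. It is total, with the variant $(n\monus i)+(1\monus\err)$. So $c\mid d:\Agr\bar x\rae\Agr\bar x$ by insertion. Next,
\[ \{\bar x=\bar a\land P(\bar a,\bar y)\}\ d\ \{\err=0\land Q(\bar x,\bar y)\} \]
holds. Indeed, by (\ref{eq:log}) and (\ref{eq:wit}), the command $p$ establishes the invariant
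\[ \Theta(v)\land n=\len(v)\land i\le n\land\bar y=v[i]\land\err=0 . \]
Under this invariant $\IS$ proves that $G'(\bar y)$ is equivalent to $i<n$, and that $i<n$ implies $\tau'(\bar y,v[i+1])$. So $T$ preserves the invariant. On exit $i=n$, which gives $Q(\bar x,\bar y)$.

Both assertions of this triple are linear. By Lemma~\ref{lem:hoare}(e), Lemma~\ref{lem:basic}(c) and \rn{Conj}, and then by appending an $\mathsf{assume}$ that is known to succeed,
\begin{equation}\label{eq:mid1}
c\mid d;\asm\err=0\ :\ \Agr\bar x\land\rt{\bar x=\bar a\land P(\bar a,\bar y)}\ \rae\ \Agr\bar x\land\rt{Q(\bar x,\bar y)} .
\end{equation}
Write $o$ for the test $\err=0$. In KAT we have $p=p\,o$, and by sliding
\[ o\,(G'\,o\,T)^*\,\neg(G'\,o)\,o\ =\ o\,(o\,G'\,T)^*\,o\,\neg G'\ =\ o\,(G'\,T\,o)^*\,\neg G' . \]
So the right command in (\ref{eq:mid1}) can be rewritten to
\[ d_1\ =\ p;\ \wh{G'}{(T;\ \asm\err=0)} . \]
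We claim that
\begin{equation}\label{eq:mid2}
d_1\mid c':\Agr\bar y\rae\Agr\bar y .
\end{equation}
The prefix $p$ is handled by framing, and the loops are aligned in lockstep with invariant $\Agr\bar y$. In the body, the calls that assign $\bar z$ are handled by framing. What remains is a judgment between straight commands, so by Lemma~\ref{lem:basic}(b) we need only see that it is valid. If the left side passes the $\mathsf{assume}$, it took the first branch of $T$. Then the old and new values of $\bar y$ satisfy $\tau'$, and $B'$ can make the same change.

Finally apply \rn{Trans} to (\ref{eq:mid1}) and (\ref{eq:mid2}). The composite precondition is $P$ and the composite postcondition is $Q$.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{cor:rules}
\begin{enumerate}
\item[(a)] Suppose that, for each instance of a proof rule, $\IS$ proves that validity of the premises implies validity of the conclusion. Then the rule is admissible in \CT{}.
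\item[(b)] Suppose a $\forall\forall$ judgment has a proof by an alignment automaton in the sense of~\cite{NBN25}, with annotation and alignment conditions given by $\Sigma_1$ formulas. If $\IS$ proves the verification and adequacy conditions, then the judgment is derivable in \CT{}.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) combines the two directions of Theorem~\ref{thm:main}. For (b), argue in $\IS$ as for rule \rn{Do} in Theorem~\ref{thm:sound}. Given two terminating runs, show by induction on $k$ that the annotation holds at a pair of positions that is final or has sum at least $k$. This statement is $\Sigma_1$.
\end{proof}

Part (b) strengthens alignment completeness in the respect that motivated it. The automaton may use polynomials or recursively defined functions in its annotation, and the derivation still uses only linear assertions.

No effective sound logic can derive all valid judgments. The next result shows that, for $\forall\forall$ judgments, the only thing missing from \CT{} is consistency strength. Let $T$ be a consistent, effectively axiomatized extension of $\IS$. Write its consistency statement as $\forall n\ g(n)=0$ with $g$ primitive recursive. Let $K$ be a check for $g(n)=0$ with flag $u$, and let $J_T$ be the valid judgment $K:\true\leadsto u=0$.

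\begin{cor}\label{cor:con}
If $J$ is a $\forall\forall$ judgment and $T$ proves $\Val(J)$, then $J$ is derivable in \CT{} with $J_T$, up to renaming of variables, as an additional axiom.
\end{cor}
\begin{proof}
With this axiom, $g(n)=0$ is realized. In the proof of Theorem~\ref{thm:main}, the assumption on $J$ is used only to show that formula (\ref{eq:aa}), call it $\varphi$, is realized. Now $T$ proves $\varphi$. Every $\Pi_1$ theorem of $T$ is provable in $\IS$ from the consistency of $T$~\cite{Smo77}. So $\IS$ proves $\exists n\,(g(n)=0\to\varphi)$. By Theorem~\ref{thm:parsons}, PRA proves $g(t)=0\to\varphi$ for some term $t$. Hence $\varphi$ is realized, by Theorem~\ref{thm:pra} and Lemma~\ref{lem:closure}.
\end{proof}

The same applies to the arithmetic consequences of a consistent set theory such as ZFC. The characterization also supplies valid judgments that are not derivable. One is $J_{\IS}$, by G\"odel's second incompleteness theorem. Another is the totality of a command that computes Ackermann's function, since Theorem~\ref{thm:parsons} would make that function primitive recursive.

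\section{Alignment automata with linear annotations fall short}\label{sec:lower}

We now return to (\ref{eq:ex}). To cover all alignments at once, we abstract from the way a proof is presented and keep one feature only: each step looks at boundedly many places in the two runs.

\subsection{Local proofs}

Let $c$ and $c'$ be commands without havoc. Fix $P$-related stores from which both terminate. The two runs pass through finitely many configurations, which we call \dt{points}. Give each point its own copy of the program variables. The \dt{axioms} are $P$ at the two initial points and, for consecutive points of a run, the linear formula describing the step taken. That formula gives the update and the outcome of any guard.

\begin{defi}\label{def:local}
Let $\Phi$ be a finite set of linear formulas. A \dt{proof of width $k$ over $\Phi$} for these runs is a sequence of lines that ends with $Q$ at the two final points. Each line is a formula of $\Phi$ whose variables are instantiated by variables at points. Each line follows in linear arithmetic from some axioms and earlier lines that, together with it, mention at most $k$ points. The judgment $c\mid c':P\raa Q$ has \dt{local proofs} if the same $k$ and $\Phi$ serve for all such pairs of runs.
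\end{defi}

There is no bound on length and no requirement of uniformity. The proof may be chosen with full knowledge of both runs.

\begin{lem}\label{lem:autlocal}
If a judgment between commands without havoc is proved by an alignment automaton with a linear annotation, then it has local proofs of width $6$. If the automaton interleaves $m$ copies, each of which executes one of the two runs, then it has local proofs of width $2m+2$.
\end{lem}
\begin{proof}
For each pair of points, one in each run, take the line ``if the annotation holds at this pair, then $Q$ holds at the final points''. For the final pair this line is valid. Elsewhere, adequacy and the verification conditions say that the annotation, together with the axioms for the next steps, implies the annotation at one of the at most three successor pairs. So the line follows from the lines for those pairs. This inference mentions the two points, their two successors, and the two final points. The line for the initial pair and the precondition then yield $Q$. For $m$ copies, use $m$-tuples of points in the same way.
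\end{proof}

Local proofs can also conjoin the results of several different alignments, and can traverse the runs backwards.

\subsection{The lower bound}

\begin{thm}\label{thm:lower}
Judgment (\ref{eq:ex}) has no local proofs. Hence no alignment automaton with a linear annotation proves it, over any number of copies of the two runs. It is derivable in \CT{}.
\end{thm}
\begin{proof}
Derivability follows from Theorem~\ref{thm:main}. Suppose there are local proofs of width $k$ over $\Phi$. By quantifier elimination, every line is a Boolean combination of congruences modulo a fixed number $\mu$ and of inequalities $\Lambda\ge0$. Here $\Lambda$ is an affine form whose integer coefficients are bounded in absolute value by a fixed number $\beta$. We shall alter $u$ near the end of the left run in a way that no inference can detect.

\paragraph{Thresholds.}
Let $S$ be the set of sums $\sum_{j\le k}a_j\varepsilon_j$ with integers $|a_j|\le\beta$ and with $\varepsilon_j\in\{0,1,\frac12,\frac14,\dots\}$. It is compact, closed under negation, and consists of dyadic rationals. There are only finitely many $\rho\in3^{-m}\mathbb{Z}\setminus\mathbb{Z}$ with $|\rho|\le k\beta$, and none of them is dyadic. So there is an $\eta(m)>0$ such that each of them has distance at least $\eta(m)$ from $S$. Choose $0=m_0<m_1<\dots<m_{k+1}$ so that
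\begin{equation}\label{eq:thr}
k\beta\,3^{-m_{t+1}}\ <\ \min\bigl(3^{-m_t},\ \eta(m_t)/2\bigr)\qquad(0\le t\le k).
\end{equation}

\paragraph{Valuations.}
Consider the runs from $x=y=n$, $u=1$, $i=0$, for a large $n>m_{k+1}$. The \emph{depth} of a left point is the number of triplings still to be executed. At depth $m<n$ we have $u=6^n3^{-m}$, and at depth $n$ we have $u\le6^n3^{-n}$. At a right point, either $u=6^n2^{-m}$ for some $m$, or $u\le3^n$. All other variables are at most $n$.

For $0\le t\le k$, the \emph{valuation of level $t$} gives every variable its true value, with one exception. At a left point of depth $m\le m_t$, it adds $\mu\,3^{m_k-m}$ to $u$. This valuation satisfies every axiom except the one for the tripling from depth $m_t+1$ to depth $m_t$. It falsifies the postcondition.

Call level $t$ \emph{good} for a set of points if the set has no left point with depth in $(m_t,m_{t+1}]$. There are $k+1$ such intervals, so every set of at most $k$ points has a good level. At a good level, all axioms about those points are satisfied.

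\paragraph{A line has the same truth value at all its good levels.}
Let $t<t'$ be good for the points of a line. Congruences are unaffected, because all alterations are multiples of $\mu$. Consider an inequality $\Lambda\ge0$ of the line. For a left point $p$, let $a_p$ be the coefficient of its copy of $u$ in $\Lambda$. Put
\[
\rho_0=\sum_{\mathrm{depth}(p)\le m_t}a_p\,3^{-\mathrm{depth}(p)},\qquad
\rho=\sum_{\mathrm{depth}(p)\le m_{t'}}a_p\,3^{-\mathrm{depth}(p)} .
\]
The values of $\Lambda$ at the two levels differ by $\mu\,3^{m_k}(\rho-\rho_0)$. So we may assume $\rho\ne\rho_0$. As $t$ is good, (\ref{eq:thr}) gives
\[ 0<|\rho-\rho_0|\le k\beta\,3^{-m_{t+1}}<3^{-m_t} . \]
Since $\rho_0\in3^{-m_t}\mathbb{Z}$, it follows that $\rho$ is not an integer. So $\rho$ has distance at least $\eta(m_{t'})$ from $S$.

The value of $\Lambda$ on the true runs is $6^n(\rho+\sigma+\varepsilon)$. Here $\sigma\in S$ is contributed by the right points with $u=6^n2^{-m}$, and $\varepsilon$ collects everything else. As $t'$ is good, the remaining left points have depth greater than $m_{t'+1}$. Therefore
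\[ |\varepsilon|\ \le\ k\beta\,3^{-m_{t'+1}}+\delta_n\ \le\ \eta(m_{t'})/2+\delta_n , \]
where $\delta_n$ does not depend on the line and tends to $0$ as $n$ grows. So the true value of $\Lambda$ has absolute value at least $6^n(\eta(m_{t'})/2-\delta_n)$. For large $n$ this exceeds $k\beta\mu\,3^{m_k}$, which bounds the effect of the alteration at any level. Hence $\Lambda$ has the same sign at levels $t$ and $t'$.

\paragraph{Finishing the proof.}
By induction along the local proof, every line is true at its good levels. Given an inference, choose a level that is good for all of its at most $k$ points. The axioms and earlier lines that it uses are true at that level. So its conclusion is true at that level, and hence at all its good levels. But the last line is false at every level, a contradiction.
\end{proof}

\section{Related work}\label{sec:related}

The closest work is that of Nagasamudram, Banerjee and Naumann~\cite{NBN25}, which builds on~\cite{NN21} and on the loop rule of Beringer~\cite{Ber11}. We take from it the two base logics, rewriting by KAT, and the automaton normal form. Its theorems preserve the assertions of a given automaton proof. Ours replaces them by linear ones, and starts from any proof in $\IS$. The rules we add are not new. Transitivity already appears in Benton's logic~\cite{Ben04}, and \cite{NBN25} discusses both conjunction and transitivity as principles beyond alignment.

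D'Osualdo, Farzan and Dreyer~\cite{DFD22} combine conjunction with the projection of auxiliary runs, and show by examples that this handles judgments that lockstep reasoning does not. The proof of Lemma~\ref{lem:cong} follows their pattern. Theorem~\ref{thm:main} identifies the full strength of that pattern. Treating calls as uninterpreted functions on the strength of a relational argument is also the basis of regression verification~\cite{GS08}, and auxiliary code is a standard device in deductive verifiers~\cite{FGP16}.

Completeness theorems in the style of Cook~\cite{Coo78} continue to be extended, most recently to hyperproperties with arbitrary quantifier alternation~\cite{HHL26}. They rely on expressive assertions. Without that hypothesis unary Hoare logic is incomplete~\cite{Wan78}, in particular over Presburger arithmetic~\cite{BT82}. Exact descriptions of what unary Hoare logic proves have been given in terms of nonstandard runs~\cite{Csi81}, of Peano arithmetic~\cite{BT83}, and of second-order logic~\cite{Lei26}. We know of no earlier description of this kind for a relational logic. Nor do we know of one in which a decidable assertion language reaches the strength of $\IS$.

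That equations between recursive functions can carry all of primitive recursive arithmetic goes back to the logic-free calculi of Curry~\cite{Cur41} and Goodstein~\cite{Goo54}, and Theorem~\ref{thm:pra} is in their spirit. Those calculi have function symbols, and induction or uniqueness of recursive definitions, as primitives. In \CT{} both have to be derived from rules about commands.

Automated methods search for an alignment together with invariants in a decidable theory~\cite{SGSV19,FV19,UTK21,DFPP18,CF25}. It is well known that a fixed alignment, such as the sequential or the lockstep one, may admit no linear invariant~\cite{SGSV19}. Theorem~\ref{thm:lower} quantifies over all alignments and all arities. Its use of bounded width is modelled on width lower bounds in proof complexity~\cite{AD08}.

\section{Future work}\label{sec:future}

Our derivations use both \rn{Conj} and \rn{Trans}, and we do not know the exact strength of the logic with only one of them. Definition~\ref{def:local} allows conjunction but not new variables, so Theorem~\ref{thm:lower} says nothing about proofs that combine conjunction with ghost state.

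Finitistic completeness concerns judgments about given commands. It is a different criterion from the entailment completeness proposed in~\cite{NBN25}, which concerns hypotheses about unknown commands. It would be natural to determine the strength of the logic with uninterpreted operations, with recursive procedures, or with variants in larger well-orders.

For tools, the results point to the synthesis of auxiliary commands. Enlarging the space of alignments cannot prove (\ref{eq:ex}) with linear invariants, whereas auxiliary commands reach everything that $\IS$ proves. Our construction is not economical, and it remains to find out when small auxiliary commands suffice.

\section{Conclusion}\label{sec:concl}

We have determined what relational Hoare logic proves when its assertions are confined to linear arithmetic. Alignment automata, of any arity, cannot exchange two elementary loops. With conjunction, transitivity and symmetry, the logics of~\cite{NBN25} derive exactly the $\forall\forall$ and $\forall\exists$ judgments whose validity is provable in $\IS$. For $\forall\forall$ judgments, one consistency axiom extends this to any stronger theory. In this sense, relational reasoning can take the place of an expressive assertion language.

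\end{document}
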